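\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hme}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\sco}{\mathcal S_\infty}
\newcommand{\rco}{\mathcal R_\infty}
\newcommand{\scg}{\mathscr G}
\newcommand{\scgb}{\overline{\mathscr G}{}}
\newcommand{\sca}{\mathscr A}
\newcommand{\cf}{\mathcal F}
\newcommand{\cw}{\mathcal W}

\begin{document}
\title[MTP from balls to analytic sets]{A mass transference principle from balls to analytic sets}
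\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass transference principle from balls to open sets, in the form given by He, turns a lower bound for the Hausdorff content of open sets $E_n$ into full Hausdorff measure and the large intersection property for $\limsup E_n$. It becomes false if the word ``open'' is deleted, even for homothetic copies of one compact set of positive measure.

We extend the principle to arbitrary analytic sets in two ways. The first holds in the same metric spaces as He's theorem and contains it. The second holds on the torus and needs only a bound for the content modulo null $F_\sigma$-sets. It gives the conclusion for $\limsup(E_n+\lambda_nt)$, where the $\lambda_n\ne0$ are as small as we like and $t$ avoids a null $F_\sigma$-set. Both principles have necessary and sufficient forms, and the size of the exceptional set is optimal. We also find the largest class of analytic sets to which the large intersection property extends under almost all translations. As an application, we obtain a zero-infinity law for inhomogeneous approximation with non-open targets.
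\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,\dist)$ be a compact metric space. Given subsets $E_1,E_2,\dots$ of $X$, we are interested in the size of
\[\limsup_{n\to\infty}E_n=\{x\in X:x\in E_n\text{ for infinitely many }n\}.\]
Two general tools are available. The mass transference principle (MTP) of Beresnevich and Velani \cite{BV06} deduces the Hausdorff measure of this set from a full measure statement for a larger $\limsup$ set. Falconer's large intersection property \cite{Fal94} shows that its size survives countable intersections. He \cite{He24} obtained both conclusions from a single hypothesis on the Hausdorff content of the $E_n$.

Both tools require the $E_n$ to be open. The purpose of this paper is to determine what is true for arbitrary Borel sets, and more generally for analytic sets, that is, for the empty set and the continuous images of $\N^\N$.

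We first fix the notation. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Balls are open, $r(B)$ is the radius of $B$, and $cB$ is the concentric ball of radius $cr(B)$. A \emph{dimension function} is a continuous nondecreasing function on $[0,\infty)$ which vanishes exactly at $0$. The \emph{Hausdorff $f$-content} is
\[\hc^f(E)=\inf\Big\{\sum_if(r_i):E\subset\bigcup_iB(x_i,r_i)\Big\},\]
and $\hme^f$ is the corresponding Hausdorff measure. They have the same null sets. For $f(r)=r^s$ we use the superscript $s$.

As in \cite{He24}, we fix a dimension function $g$ with $g(2r)\le Dg(r)$ and assume that $\hme^g$ is $g$-Ahlfors regular. Thus $\mu=\hme^g/\hme^g(X)$ satisfies
\[\mu\big(B(x,r)\big)\asymp g(r)\qquad(x\in X,\ 0<r\le1).\]
The words ``null'' and ``almost every'' refer to $\mu$, or to Lebesgue measure in $\R^d$. \emph{The letter $f$ always denotes a dimension function with $f\preceq g$}, by which we mean that $f/g$ is nonincreasing. Then $f(2r)\le Df(r)$ and $\mu\lesssim\hc^f$. In \cite{He24} the ratio $f/g$ may also increase from a positive limit at $0$, a case equivalent to $f=g$. Also, balls are measured there by their diameters, which changes contents by bounded factors only.

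\subsection{MTP from balls to open sets}
Beresnevich and Velani shrink balls to concentric balls. Koivusalo and Rams \cite{KR21} shrink them to arbitrary open subsets and bound the Hausdorff dimension, and Zhong \cite{Zh21} treats the Hausdorff measure. Large intersection and content versions are due to Persson \cite{Pe22} and Eriksson-Bique \cite{Er22}. Our starting point is the following endpoint form.

\begin{defn}[{\cite[Definition 2.3]{He24}}]
The class $\scg^f(X)$ consists of the $G_\delta$-sets $W\subset X$ for which there is $c>0$ with $\hc^f(W\cap B)\ge c\hc^f(B)$ for all balls $B$.
\end{defn}

\begin{thm}[{\cite[Theorems 2.4 and 2.5]{He24}}]\label{t:He}\leavevmode
\begin{enumerate}[(1)]
\item Countable intersections of members of $\scg^f(X)$ belong to $\scg^f(X)$, and each member $W$ satisfies $\hme^f(W)=\hme^f(X)$.
\item Let $B_n$ be balls with
\begin{equation}\label{eq:full}
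r(B_n)\to0\quad\text{and}\quad\mu\Big(\limsup_{n\to\infty}B_n\Big)=1.
\end{equation}
If $E_n\subset B_n$ are open and $\hc^f(E_n)\ge c\mu(B_n)$ for some $c>0$ and all $n$, then $\limsup E_n\in\scg^f(X)$.
\end{enumerate}
\end{thm}

There are also principles for measures that are not Ahlfors regular \cite{Da22,He25} and for general complete spaces \cite{Er22}. In all of them the shrunk sets are open. The survey \cite[\S9]{AD23} explains this restriction by observing that little can be said in general when the interiors are empty.

\subsection{Limsup sets of non-open sets}
The closest earlier work on non-open sets concerns random coverings. Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS18} move measurable sets by independent, identically distributed translations. They find the almost sure Hausdorff dimension of the $\limsup$ set when each set has positive lower density at each of its points. For open sets in this model, Eriksson-Bique \cite[Theorem 2.3]{Er22} proves that full content is equivalent to $\sum\hc^f(E_n)=\infty$. Such translations erase the original positions of the sets, so these results do not transfer a given statement \eqref{eq:full}. Our transference principles move the sets either not at all, or by arbitrarily small amounts governed by a single parameter.

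\section{Main results}

\subsection{Large intersection property}
Two modifications of the Hausdorff content will be used.

\begin{defn}
The \emph{stable content} and the \emph{reduced content} of $E\subset X$ are
\begin{align*}
\sco^f(E)&=\inf\{\hc^f(E\cap W):W\in\scg^f(X)\},\\
\rco^f(E)&=\inf\{\hc^f(E\setminus Z):Z\text{ is a null $F_\sigma$-set}\}.
\end{align*}
\end{defn}

We shall see in Section \ref{s:content} that $\sco^f\le\rco^f\le\hc^f$, and that the three are comparable on open sets. The reduced content is at least Daviaud's essential content \cite{Da22}, in which any null set may be removed. Unlike the latter, it can be positive on null sets.

\begin{defn}
The class $\scgb^f(X)$ consists of the analytic sets $A$ such that $\hme^f(W\setminus A)=0$ for some $W\in\scg^f(X)$. The class $\sca^f(X)$ consists of the analytic sets $A$ for which there is $c>0$ with
\[\rco^f(A\cap B)\ge c\hc^f(B)\quad\text{for all balls }B.\]
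\end{defn}

Statements involving translations are made on $\T^d=\R^d/\Z^d$, with the maximum metric and $g(r)=r^d$. A property holds for \emph{typical} $t\in\R^d$ if it holds outside a null $F_\sigma$-set. It then holds both almost everywhere and on a residual set.

\subsection{Statement of results}
We begin with the properties of the two classes.

\begin{thm}\label{t:LIP}\leavevmode
\begin{enumerate}[(1)]
\item We have $\scg^f(X)\subset\scgb^f(X)\subset\sca^f(X)$, and the three classes contain the same $G_\delta$-sets. The class $\scgb^f(X)$ is closed under countable intersections. If $A\in\sca^f(X)$, then $\hme^f(A\cap U)=\hme^f(U)$ for every open $U$.
\item If $A_n\in\sca^f(\T^d)$ and $\lambda_n$ are distinct real numbers, then
\[\bigcap_{n\ge1}(A_n+\lambda_nt)\in\sca^f(\T^d)\quad\text{for typical }t.\]
\item For every analytic $E\subset\T^d$,
\[\rco^f(E)=\min_{W\in\scg^f(\T^d)}\ \sup_{y\in\T^d}\hc^f\big((E+y)\cap W\big).\]
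\item Let $\mathscr C\supset\scg^f(\T^d)$ be a class of analytic sets of positive $\hme^f$-measure which has the closure property in (2) for almost every $t$. Then $\mathscr C\subset\sca^f(\T^d)$.
\end{enumerate}
\end{thm}

Part (4) is an analogue, for analytic sets and Hausdorff measures, of the maximality of Falconer's classes among $G_\delta$-sets \cite{Fal94}.

Our first MTP keeps the setting of Theorem \ref{t:He} and drops openness.

\begin{thm}\label{t:fixed}
Let the balls $B_n\subset X$ satisfy \eqref{eq:full}, and let $E_n\subset B_n$ be analytic. If $\sco^f(E_n)\ge c\mu(B_n)$ for some $c>0$ and all $n$, then
\[\limsup_{n\to\infty}E_n\in\scgb^f(X).\]
\end{thm}

\begin{rem}
For open $E_n$ this is Theorem \ref{t:He}~(2), by Theorem \ref{t:LIP}~(1). It also applies to suitable nowhere dense compact sets; see Remark \ref{r:cheese}. Some measurability is needed. Let $Y_n$ be disjoint Bernstein sets and $E_n=Y_n\cap B_n$. For $W\in\scg^f(X)$, an open set containing $E_n\cap W$ misses only countably many points of $B_n\cap W$. Hence $\sco^f(E_n)=\sco^f(B_n)$, while $\limsup E_n=\emptyset$.
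\end{rem}

A compact set of positive measure can have stable content zero. Our second MTP covers such sets as well, at the price of an arbitrarily small perturbation.

\begin{thm}\label{t:typical}
Let the balls $B_n\subset\T^d$ satisfy \eqref{eq:full}, and let $E_n\subset B_n$ be analytic. Suppose that $\rco^f(E_n)\ge c\mu(B_n)$ for some $c>0$ and all $n$. Then, for any real numbers $\lambda_n$ with $0<|\lambda_n|\le r(B_n)$,
\[\limsup_{n\to\infty}(E_n+\lambda_nt)\in\sca^f(\T^d)\quad\text{for typical }t\in\R^d.\]
\end{thm}

\begin{rem}
For $0<s\le d$ we have $\sum r_i^s\ge(\sum r_i^d)^{s/d}$, and so $\rco^s(E)\gtrsim\mu(E)^{s/d}$. Passing to Borel subsets, we obtain full $\hme^s$-measure for typical $t$ whenever the $E_n\subset B_n$ are Lebesgue measurable and $\mu(E_n)^{s/d}\ge c\mu(B_n)$.
\end{rem}

Both principles have exact forms, in which no balls are given in advance.

\begin{thm}\label{t:exact}
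Let $E_n\subset X$ be analytic and $F_N=\bigcup_{n\ge N}E_n$.
\begin{enumerate}[(1)]
\item We have $\limsup E_n\in\scgb^f(X)$ if and only if for each $N$ there is $c_N>0$ such that $\sco^f(F_N\cap B)\ge c_N\mu(B)$ for all balls $B$.
\item Let $X=\T^d$. There are $\delta_n>0$ such that the following holds whenever $0<|\lambda_n|\le\delta_n$. If $F_N\in\sca^f(\T^d)$ for all $N$, then $\limsup(E_n+\lambda_nt)$ belongs to $\sca^f(\T^d)$ for typical $t$. Otherwise it belongs to $\sca^f(\T^d)$ for no $t$.
\end{enumerate}
\end{thm}

The perturbation in Theorem \ref{t:typical} cannot be omitted, and the description of the exceptional set cannot be improved.

\begin{prop}\label{p:exceptional}
For every null $F_\sigma$-set $\Theta\subset\R^d$ there are $f$, $B_n$, $E_n$ and $\lambda_n$ as in Theorem \ref{t:typical} such that
\[\limsup_{n\to\infty}(E_n+\lambda_nt)=\emptyset\quad\text{for all }t\in\Theta.\]
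For each prescribed $f(r)=r^s$ with $0<s<d$, the same holds for some compact $\Theta\ni0$ of Hausdorff dimension $d$. In both cases the $E_n$ are homothetic copies of one compact set of positive measure.
\end{prop}

The reduced content is also the right quantity when one asks only for positive Hausdorff measure. It decides which shapes can replace the ball in the theorem of Beresnevich and Velani. Fix $0<s<d$. Call a sequence $(x_n,r_n)$ in $\T^d\times(0,\infty)$ \emph{admissible} if the balls $B(x_n,r_n^{s/d})$ satisfy \eqref{eq:full}. For $E\subset\R^d$ put
\[\Lambda_E(t)=\limsup_{n\to\infty}\big(x_n+r_n(E+t)\big)\subset\T^d.\]

\begin{cor}\label{c:shape}
Let $E\subset\R^d$ be bounded and analytic. If $\hme^s(E\setminus Z)>0$ for every null $F_\sigma$-set $Z$, then for every admissible sequence $\hme^s(\Lambda_E(t))=\infty$ for typical $t$. Otherwise there is an admissible sequence with $\hme^s(\Lambda_E(t))=0$ for all $t$.
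\end{cor}

In inhomogeneous approximation the parameter $t$ is already part of the problem. Let $a_n\in\N$ and $b_n\in\Z$ have pairwise distinct ratios $b_n/a_n$. For targets $A_n\subset\T^d$ put
\[\cw(t)=\{x\in\T^d:a_nx-b_nt\in A_n\text{ for infinitely many }n\}.\]
The choices $(a_n,b_n)=(n,1)$, $(2^n,1)$ and $(1,n)$ give inhomogeneous approximation, shrinking targets and coverings along a rotation orbit.

\begin{thm}\label{t:inhom}
Let $0<s<d$ and let the $A_n$ be analytic. If $\sum a_n^{d-s}\rco^s(A_n)$ diverges, then $\cw(t)\in\sca^s(\T^d)$ for almost every $t$. If it converges, then $\rco^s(\cw(t))=0$ for every $t$. If moreover each $A_n$ has positive upper Lebesgue density at each of its points, then for almost every $t$,
\[\hme^s\big(\cw(t)\big)=\begin{cases}0&\text{if }\sum a_n^{d-s}\hc^s(A_n)<\infty,\\ \infty&\text{if }\sum a_n^{d-s}\hc^s(A_n)=\infty.\end{cases}\]
\end{thm}

\section{Properties of the stable and reduced contents}\label{s:content}

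In this section $\Phi$ denotes any of $\hc^f$, $\rco^f$ and $\sco^f$. Each has the form $\inf_W\hc^f(\,\cdot\cap W)$, where $W$ ranges over $\{X\}$, over the $G_\delta$-sets of full measure, or over $\scg^f(X)$. These families are closed under countable intersections, the last by Theorem \ref{t:He}~(1). Hence the infimum is attained and $\Phi$ is an outer measure.

Suppose that the balls $B(x_i,r_i)$ cover almost all of a measurable set $E\subset B(x,r)$, with $r\le1$. Either some $r_i\ge r$, or $f(r_i)\ge g(r_i)f(r)/g(r)$ for all $i$. In both cases
\begin{equation}\label{eq:basic}
\sum_if(r_i)\gtrsim\frac{f(r)}{g(r)}\mu(E).
\end{equation}
In particular $\hc^f(B(x,r))\asymp f(r)$, and every $G_\delta$-set of full measure lies in $\scg^f(X)$. Thus $\sco^f\le\rco^f\le\hc^f$.

\subsection{Thick points}
An \emph{$f$-cover} is a finite or countable union $G=\bigcup_iG_i$ of balls $G_i=B(x_i,r_i)$ with null boundaries, such that $\|G\|:=\sum_if(r_i)<\infty$. All but countably many spheres about a point are null and $f$ is continuous. So $\hc^f(E)$ is the infimum of $\|G\|$ over the $f$-covers $G\supset E$.

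For $c>0$, let $T_{\Phi,c}(E)$ be the set of points which lie in balls $B$ of arbitrarily small radius with $\Phi(E\cap B)>c\mu(B)$. It is a $G_\delta$-set, whatever $E$ is. The Borel set of \emph{thick points} is
\[T_\Phi(E)=\bigcup_{c>0}T_{\Phi,c}(E)=\Big\{x:\limsup_{r\to0}\frac{\Phi(E\cap B(x,r))}{g(r)}>0\Big\}.\]
We write $T$, $T_{\mathcal R}$ and $T_{\mathcal S}$ in the three cases, and $T_c$ for $T_{\hc^f,c}$. Note that $T_\Phi(E\cup E')=T_\Phi(E)\cup T_\Phi(E')$, and that $U\subset T(U)$ for open $U$.

The next two lemmas are covering arguments of the kind used for the instability of Hausdorff content (see \cite{MO94} and its references) and in \cite{Er22}. For part (3), compare also \cite[\S3]{FJJS18}. We use the $5r$-covering lemma and the Lebesgue density theorem as in \cite[Chapter 1]{Hei01}.

\begin{lem}\label{l:thick}
Let $G$ be an $f$-cover.
\begin{enumerate}[(1)]
\item $\mu(T(G)\setminus G)=0$.
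\item For all $E\subset X$ and $\epsilon>0$ there is an open set $V\supset X\setminus T_\Phi(E)$ with $\Phi(E\cap V)<\epsilon$.
\item If a measurable set $S$ has positive upper density at each of its points and $\mu(S\setminus G)=0$, then $\hc^f(S)\le D\|G\|$.
\end{enumerate}
\end{lem}
\begin{proof}
By the triangle inequality,
\begin{equation}\label{eq:triangle}
x\notin2G_i\ \text{ and }\ G_i\cap B(x,r)\ne\emptyset\quad\Longrightarrow\quad r_i<r\ \text{ and }\ x_i\in B(x,2r).
\end{equation}

(1) Fix $c>0$ and $N$. Let $Y$ be the part of $T_c(G)$ outside $\bigcup_{i\le N}\overline{G_i}\cup\bigcup_{i>N}2G_i$. By \eqref{eq:triangle}, each $x\in Y$ has a radius $r<1/10$ with
\[cg(r)\lesssim\hc^f\big(G\cap B(x,r)\big)\le\sum_{i>N,\ x_i\in B(x,2r)}f(r_i).\]
The $5r$-covering lemma, applied to the balls $B(x,2r)$, gives $c\mu(Y)\lesssim\sum_{i>N}f(r_i)$. Since $\mu(2G_i)\lesssim f(r_i)$, we obtain
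\[\mu\big(T_c(G)\setminus G\big)\lesssim(1+c^{-1})\sum_{i>N}f(r_i).\]
Let $N\to\infty$ and then $c\to0$.

(2) Let $\eta>0$. Each $x\notin T_\Phi(E)$ is the centre of a ball $B$ with $r(B)<1$ and $\Phi(E\cap5B)\le\eta\mu(B)$. Choose disjoint balls $B_j$ among these so that $V=\bigcup_j5B_j$ contains $X\setminus T_\Phi(E)$. Then $\Phi(E\cap V)\le\eta$.

(3) For $\eta>0$, let $S_\eta$ be the set of $x\in S\setminus\bigcup_i2G_i$ such that $\mu(S\cap B(x,r))>\eta g(r)$ for arbitrarily small $r$. Given $0<\delta<1$, choose such an $r<\delta$ for each $x\in S_\eta$. By \eqref{eq:basic} and \eqref{eq:triangle},
\[\eta f(r)\lesssim\sum_{r_i<\delta,\ x_i\in B(x,2r)}f(r_i).\]
The $5r$-covering lemma gives $\eta\hc^f(S_\eta)\lesssim\sum_{r_i<\delta}f(r_i)$, which tends to $0$ with $\delta$. So $S\setminus\bigcup_i2G_i$ has content zero, and $\hc^f(S)\le\sum_if(2r_i)\le D\|G\|$.
\end{proof}

\begin{lem}\label{l:equiv}
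For $A\subset X$ the following are equivalent.
\begin{enumerate}[(a)]
\item There is $c>0$ with $\Phi(A\cap B)\ge c\mu(B)$ for all balls $B$.
\item $\mu(T_\Phi(A))=1$.
\item $\Phi(A\cap U)\ge D^{-1}\hc^f(U)$ for all open sets $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (c) implies (a), and (a) implies (b). Assume (b). Let $W$ belong to the family defining $\Phi$, and let $G\supset A\cap U\cap W$ be an $f$-cover. Then $\Phi(A\cap B)\le\hc^f(G\cap B)$ for all balls $B\subset U$, so $T_\Phi(A)\cap U\subset T(G)$. Lemma \ref{l:thick}~(1) gives $\mu(U\setminus G)=0$, and Lemma \ref{l:thick}~(3) gives $\hc^f(U)\le D\|G\|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:LIP}~(1)}
By Lemma \ref{l:equiv} for $\hc^f$, a $G_\delta$-set $W$ belongs to $\scg^f(X)$ if and only if $\mu(T(W))=1$. Moreover,
\begin{equation}\label{eq:open}
\sco^f(U)\ge D^{-1}\hc^f(U)\quad\text{for all open }U.
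\end{equation}
An analytic set $A$ belongs to $\scgb^f(X)$ if and only if $\sco^f(X\setminus A)=0$. So this class is closed under countable intersections, and its members satisfy
\[\rco^f(A\cap B)\ge\sco^f(A\cap B)=\sco^f(B)\ge D^{-1}\hc^f(B).\]
This proves the inclusions. Since $\rco^f\le\hc^f$, each $G_\delta$-set in $\sca^f(X)$ lies in $\scg^f(X)$.

The last assertion is proved as in \cite{He24}. Let $A\in\sca^f(X)$ and let $U\ne\emptyset$ be open. For small $r$, the set $U$ contains at least $c_U/g(r)$ disjoint balls of radius $r$, where $c_U>0$. So $\hme^f(A\cap U)\gtrsim c_Uf(r)/g(r)$, which settles the case of unbounded $f/g$. If $f/g$ is bounded, then $\hme^f$ is a multiple of $\mu$. Hence $\mu(A\cap B)\gtrsim\mu(B)$ for all balls, and $\mu(A)=1$ by the density theorem.\qed

\begin{rem}\label{r:cheese}
Let $E=U\setminus G$, where $U$ is open and $G$ is an $f$-cover. If $W\in\scg^f(X)$ and $G'\supset E\cap W$ is an $f$-cover, then $U\subset T(G\cup G')$. By Lemma \ref{l:thick}~(1), $G'$ covers almost all of $E$. Thus \eqref{eq:basic} bounds $\sco^f(E)$ from below. For example, consider the fat Cantor set in $[0,1]$ with $2^{k-1}$ gaps of length $4^{-k}$ for each $k\ge1$. For $1/2<s\le1$, a copy of it of small diameter $r$ has $\sco^s\asymp r^s$.
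\end{rem}

\section{Proof: MTP from balls to analytic sets}

Call $E\subset X$ \emph{nearly open} if for every $\epsilon>0$ there is an open set $V$ with $\sco^f(E\triangle V)<\epsilon$. We show that nearly open sets can play the role of open sets, and then that all analytic sets are nearly open.

\begin{lem}\label{l:nearly}
If $Y$ is nearly open and $\mu(T_{\mathcal S}(Y))=1$, then $\sco^f(X\setminus Y)=0$.
\end{lem}
\begin{proof}
Choose an open set $V$, a set $W\in\scg^f(X)$ and an $f$-cover $G\supset(Y\triangle V)\cap W$ with $\|G\|<\epsilon$. The open set $O=V\cup G$ contains $Y\cap W$. So $T(O)\supset T_{\mathcal S}(Y)$, and $O\in\scg^f(X)$. Since $(X\setminus Y)\cap O\cap W\subset G$, we get $\sco^f(X\setminus Y)<\epsilon$.
\end{proof}

\begin{prop}\label{p:lusin}
Every analytic subset of $X$ is nearly open.
\end{prop}
\begin{proof}
The family $\Sigma$ of nearly open sets contains the open sets and the sets of stable content zero. It is closed under countable unions.

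Let $F$ be closed. By Lemma \ref{l:thick}~(2) there is an open set $V\supset X\setminus T(X\setminus F)$ with $\hc^f(V\setminus F)<\epsilon$. The open set $O=V\cup(X\setminus F)$ satisfies $T(O)\supset V\cup T(X\setminus F)=X$, so $O\in\scg^f(X)$. It is disjoint from $F\setminus V$, whence $\sco^f(F\triangle V)<\epsilon$. Thus closed sets lie in $\Sigma$. Since $(X\setminus E)\triangle(X\setminus V)=E\triangle V$, it follows that $\Sigma$ is closed under complements. So $\Sigma$ is a $\sigma$-algebra.

For $E\in\Sigma$ put $E^\flat=X\setminus T_{\mathcal S}(X\setminus E)$. If $\sco^f(E)>0$, then $\mu(E^\flat)>0$ by Lemma \ref{l:nearly}. If $E_1$ and $E_2$ are disjoint, then so are $E_1^\flat$ and $E_2^\flat$, because $T_{\mathcal S}(X)=X$ by \eqref{eq:open}. Hence any disjoint family of members of $\Sigma$ with positive stable content is countable.

Given $A\subset X$, take a maximal such family of subsets of $X\setminus A$, and let $\hat A\in\Sigma$ be the complement of its union. If $A\subset E\in\Sigma$, then $\sco^f(\hat A\setminus E)=0$ by maximality, so every subset of $\hat A\setminus E$ lies in $\Sigma$. By the Szpilrajn--Marczewski theorem \cite[Theorem 29.13]{Ke95}, a $\sigma$-algebra in which every set has such a hull is closed under the Souslin operation. Therefore $\Sigma$ contains all analytic sets.
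\end{proof}

\begin{proof}[Proof of Theorems \ref{t:fixed} and \ref{t:exact}~(1)]
Under either content hypothesis, the analytic set $F_N=\bigcup_{n\ge N}E_n$ satisfies $\mu(T_{\mathcal S}(F_N))=1$. In Theorem \ref{t:fixed} this is because $T_{\mathcal S}(F_N)\supset\limsup B_n$. By Proposition \ref{p:lusin} and Lemma \ref{l:nearly}, $\sco^f(X\setminus F_N)=0$ for all $N$. Hence $\bigcap_NF_N\in\scgb^f(X)$. Conversely, this conclusion gives $\sco^f(F_N\cap B)=\sco^f(B)\gtrsim\mu(B)$.
\end{proof}

\section{Intersections of translated analytic sets}\label{s:translate}

From now on $X=\T^d$. To show that a set is large, we take an $f$-cover which misses a set of positive measure and find a point of our set outside it. The point comes from a decreasing sequence of finite intersections, each of positive measure outside the cover. Since an analytic set may be null, we first replace it by a measurable set which records where its reduced content lies.

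\subsection{Cores and Frostman measures}
The \emph{core} $E^*$ of $E\subset X$ is the set of Lebesgue density points of $T_{\mathcal R}(E)$. It is a Borel subset of $\overline E$, it increases with $E$, and it differs from $T_{\mathcal R}(E)$ by a null set. So it is \emph{density-open}: it has density one at each of its points.

\begin{lem}\label{l:core}
Let $E=\bigcup_{j\ge1}E_j$ and $S=\bigcup_{j\ge1}E_j^*$, and let $U,G$ be open. If $\mu(S\cap U\setminus G)=0$, then $\rco^f(E\cap U\setminus G)=0$. Consequently,
\[\rco^f(E\cap U)\le\hc^f(S\cap U)\quad\text{and}\quad T_{\mathcal R}(E)\subset T(S).\]
\end{lem}
\begin{proof}
Fix $j$ and $\epsilon>0$. Take an open set $V\supset X\setminus T_{\mathcal R}(E_j)$ with $\rco^f(E_j\cap V)<\epsilon$. The set $U\setminus(G\cup V)$ is $F_\sigma$. It is null, as it lies in $T_{\mathcal R}(E_j)\cap U\setminus G$. Hence $\rco^f(E_j\cap U\setminus G)<\epsilon$. Let $\epsilon\to0$ and sum over $j$. For the consequences, let $G$ range over the $f$-covers containing $S\cap U$.
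\end{proof}

For a finite measure $\nu$ put
\[M\nu(x)=\sup_{r>0}\frac{\nu(B(x,r))}{f(r)}.\]
Frostman's lemma states that a Borel set $S$ with $\hc^f(S)>0$ carries a probability measure $\sigma$ with $M\sigma\lesssim1/\hc^f(S)$ everywhere; see \cite[\S II]{Ca67} or \cite[Proposition 4.6]{He24}. For open sets the following refinement is in \cite[Lemma 2.3]{KR21}.

\begin{lem}\label{l:frostman}
If $S$ is also density-open, then $\sigma$ can be taken absolutely continuous.
\end{lem}
\begin{proof}
Convolve $\sigma$ with the uniform probability measure on $B(0,\delta)$. This preserves the bound for $M\sigma$. By dominated convergence, the mass given to $S$ tends to $1$ as $\delta\to0$. Restrict to $S$ and normalise.
\end{proof}

The next lemma is a form of the $K_{G,B}$-lemma of \cite{BV06}.

\begin{lem}\label{l:spread}
Let $P$ be a Borel set and $\cf$ a family of balls. Suppose that almost every point of $P$ lies in members of $\cf$ of arbitrarily small radius. Then there are countable families $\cf_k\subset\cf$ of balls of radius less than $1/k$, and weights $p_{k,B}\ge0$ with $\sum_{B\in\cf_k}p_{k,B}=\mu(P)$, with the following property. Whenever $\sigma_B$ are probability measures carried by $B$ with $M\sigma_B\le C/\mu(B)$, the measures
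\[\nu_k=\sum_{B\in\cf_k}p_{k,B}\,\sigma_B\]
satisfy $M\nu_k\lesssim C+1$ and converge weakly to $\mu|_P$.
\end{lem}
\begin{proof}
Choose $\cf_k$ so that the balls $2B$ are disjoint and the balls $10B$ cover almost all of $P$. Partition almost all of $P$ into Borel sets $P_B\subset10B$, and put $p_{k,B}=\mu(P_B)\lesssim\mu(B)$. Weak convergence holds because mass is moved by at most $11/k$.

A ball $B(x,r)$ meets at most one $B\in\cf_k$ with $r(B)\ge r$, since then $x\in2B$. This $B$ contributes $\lesssim Cf(r)$ to $\nu_k(B(x,r))$. The other balls meeting $B(x,r)$ lie in $B(x,3r)$, and together contribute $\lesssim\mu(B(x,3r))\lesssim f(r)$.
\end{proof}

\subsection{Averaging over the parameter}
For Borel sets $S$ and $P$, we say that $S$ \emph{spans} $P$ if, for every open set $U$ and every $f$-cover $G$,
\[\mu(P\cap U\setminus G)>0\quad\Longrightarrow\quad\mu(S\cap U\setminus G)>0.\]
This relation is invariant under translation. If $S$ spans each of countably many sets, then it spans every Borel set almost contained in their union.

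It suffices to prove our statements for $t$ in each cube $Q=(-R,R)^d$, $R\in\N$. Write $\E$ for the mean over $t\in Q$. For $\theta\ne0$, the distribution of $\theta t$ in $\T^d$ has density at most $(1+1/|\theta|)^d$. So for every finite measure $\nu$ and Borel set $Y$,
\begin{equation}\label{eq:average}
\E\,\nu(Y+\theta t)\le(1+1/|\theta|)^d\,\nu(X)\,\mu(Y).
\end{equation}

The next lemma replaces openness. The idea that a measurable set behaves like an open set after averaging over translations is also used in \cite[Lemma 2.3]{FJJS18}.

\begin{lem}\label{l:span}
Let $P,L_1,\dots,L_l$ be Borel sets, let $\theta_1,\dots,\theta_l\in\R$, and put $L^t=\bigcap_i(L_i+\theta_it)$, with $L^t=X$ if $l=0$. For $t\in Q$ and $k\ge1$, let $\nu_k^t$ be an absolutely continuous measure of mass at most one, carried by a Borel set $S^t$. Assume that $t\mapsto\nu_k^t$ is continuous in total variation, and that
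\begin{enumerate}[(a)]
\item $\nu_k^t\to\mu|_P$ weakly, for almost every $t$;
\item for each $i$ there is $C_i$ with $\limsup_k\E\,\nu_k^t(Y+\theta_it)\le C_i\mu(Y)$ for all Borel sets $Y$;
\item $\sup_k\E\int M\nu_k^t\,d\nu_k^t<\infty$.
\end{enumerate}
Then $S^t\cap L^t$ spans $P\cap L^t$ for almost every $t\in Q$. If $M\nu_k^t(x)$ is bounded uniformly in $k$, $t$ and $x$, then this holds for typical $t\in Q$.
\end{lem}
\begin{proof}
\textbf{Step 1: weak convergence on $L^t$.} Given $\epsilon>0$, Lusin's theorem provides continuous functions $\phi_i\colon X\to[0,1]$ equal to $1_{L_i}$ outside Borel sets $Y_i$ with $\mu(Y_i)<\epsilon$. The continuous function $\phi^t=\prod_i\phi_i(\,\cdot-\theta_it)$ equals $1_{L^t}$ outside $\bigcup_i(Y_i+\theta_it)$. Let $\psi$ be continuous with $|\psi|\le1$. Applying (a) to $\psi\phi^t$ and (b) to $Y_i$, we find that
\[\limsup_{k\to\infty}\E\,\bigg|\int_{L^t}\psi\,d\nu_k^t-\int_{P\cap L^t}\psi\,d\mu\bigg|\le\sum_i(C_i+1)\epsilon.\]
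So the left side is zero. Take a dense sequence $(\psi_j)$ in the unit ball of $C(X)$ and put
\[u_k(t)=\sum_j2^{-j}\bigg|\int_{L^t}\psi_j\,d\nu_k^t-\int_{P\cap L^t}\psi_j\,d\mu\bigg|.\]
Then $\E u_k\to0$, so $u_k\to0$ almost everywhere along a subsequence. By (c) and Fatou's lemma, almost every $t$ has a further subsequence along which
\begin{equation}\label{eq:good}
u_k(t)\to0\quad\text{and}\quad\int M\nu_k^t\,d\nu_k^t\ \text{ is bounded}.
\end{equation}
Each $u_k$ is continuous, because $\mu(L^t\triangle L^{t'})\to0$ as $t'\to t$ and the measures are absolutely continuous and continuous in total variation. Hence $\{t:\liminf_ku_k(t)=0\}$ is a $G_\delta$-set of full measure in $Q$. In the uniformly bounded case, each of its points has a subsequence satisfying \eqref{eq:good}.

\textbf{Step 2: spanning.} Fix $t$ and a subsequence satisfying \eqref{eq:good}, and omit $t$ from the notation. Thus $\nu_k|_L\to\mu|_{P\cap L}$ weakly. Let $U$ be open, and let $G=\bigcup_iG_i$ be an $f$-cover with $a:=\mu(P\cap L\cap U\setminus G)>0$. By Markov's inequality there is $C$ with $\nu_k\{M\nu_k>C\}<a/3$ along the subsequence. Also
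\[\nu_k\big(G_i\cap\{M\nu_k\le C\}\big)\le Cf(2r_i),\]
since $G_i\subset B(y,2r_i)$ for each $y\in G_i$. Choose $N$ with $C\sum_{i>N}f(2r_i)<a/3$. Then $\nu_k(\bigcup_{i>N}G_i)<2a/3$.

The open set $U'=U\setminus\bigcup_{i\le N}\overline{G_i}$ satisfies $\mu(P\cap L\cap U')\ge a$. So $\nu_k(L\cap U')>2a/3$ for some $k$ in the subsequence, and then $\nu_k(L\cap U\setminus G)>0$. As $\nu_k$ is absolutely continuous and carried by $S$, we conclude that $\mu(S\cap L\cap U\setminus G)>0$.
\end{proof}

\subsection{Finding a point outside a cover}
Let $E_n$ be analytic sets and $\lambda_n$ real numbers. Write each nonempty $E_n$ as $\varphi_n(\N^\N)$ with $\varphi_n$ continuous. For a finite word $w$, let $E_{n,w}$ be the image of the cylinder of $w$, and put $E_{n,w}=\emptyset$ if $E_n$ is empty. Then $E_{n,\emptyset}=E_n$ and $E_{n,w}=\bigcup_jE_{n,wj}$. We follow this scheme through the cores of its members. Pruning such a scheme by an ideal generated by closed sets is a classical device; compare \cite{So94}.

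A \emph{node} $\pi$ assigns a finite word $\pi(n)$ to each $n$ in a finite set $I(\pi)$, on which the $\lambda_n$ are distinct. There are countably many nodes. Put
\[K_\pi^t=\bigcap_{n\in I(\pi)}\big(E_{n,\pi(n)}^*+\lambda_nt\big),\qquad K_\emptyset^t=X.\]
For $n\in I(\pi)$, let $\pi_{n,j}$ be obtained from $\pi$ by appending the letter $j$ to $\pi(n)$.

\begin{lem}\label{l:refine}
For typical $t$,
\begin{equation}\label{eq:refine}
\bigcup_jK_{\pi_{n,j}}^t\text{ spans }K_\pi^t\quad\text{for every node $\pi$ and every }n\in I(\pi).
\end{equation}
\end{lem}
\begin{proof}
Fix $\pi$ and $n$. Put $w=\pi(n)$, $S=\bigcup_jE_{n,wj}^*$ and
\[L^t=\bigcap_{i\in I(\pi)\setminus\{n\}}\big(E_{i,\pi(i)}^*+(\lambda_i-\lambda_n)t\big).\]
Let $c>0$ be rational. Apply Lemma \ref{l:spread} to $P=T_c(S)$ and the balls $B$ with $\hc^f(S\cap B)>c\mu(B)$. Use for $\sigma_B$ the measure on $S\cap B$ given by Lemma \ref{l:frostman}. The resulting $\nu_k$ do not depend on $t$. They satisfy the hypotheses of the uniformly bounded case of Lemma \ref{l:span}, with (b) supplied by \eqref{eq:average}.

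So for typical $t$, the set $S\cap L^t$ spans $T_c(S)\cap L^t$ for all rational $c>0$. By Lemma \ref{l:core}, almost all of $E_{n,w}^*$ lies in $T(S)$. Hence $S\cap L^t$ spans $E_{n,w}^*\cap L^t$. Translate by $\lambda_nt$.
\end{proof}

\begin{prop}\label{p:point}
Let $t$ satisfy \eqref{eq:refine}, let $J_1,J_2,\dots$ be sets of indices, and put
\[A=\bigcap_{j\ge1}\bigcup_{n\in J_j}(E_n+\lambda_nt).\]
Assume that for every node $\pi$ and every $j$,
\begin{equation}\label{eq:add}
\bigcup\big\{K_{\pi'}^t:\pi'\supset\pi,\ I(\pi')\cap J_j\ne\emptyset\big\}\text{ spans }K_\pi^t,
\end{equation}
where $\pi'\supset\pi$ means that the node $\pi'$ extends $\pi$ as a function. Let $\pi$ be a node, $U$ an open set, $G$ an $f$-cover and $Z$ a null $F_\sigma$-set. If $\mu(K_\pi^t\cap U\setminus G)>0$, then some point of $A\cap U\setminus(G\cup Z)$ lies in $E_n+\lambda_nt$ for all $n\in I(\pi)$. In particular, $A\in\sca^f(\T^d)$.
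\end{prop}
\begin{proof}
Write $Z=\bigcup_jZ_j$ with $Z_j$ closed. Starting from $(\pi_0,U_0)=(\pi,U)$, we construct nodes $\pi_j$ and open sets $U_j$ such that $H_j=K_{\pi_j}^t\cap U_j\setminus G$ has positive measure.

Given $\pi_{j-1}$, use \eqref{eq:add} to pass to a node whose domain meets $J_j$. Then use \eqref{eq:refine} once for each index of that domain, to lengthen every word. The unions in these conditions are countable, so at each step one node retains positive measure in $U_{j-1}\setminus G$. Call the last node $\pi_j$. As $Z_j$ is closed and null, there is an open set $U_j$ with $\overline{U_j}\subset U_{j-1}\setminus Z_j$ and $\mu(H_j)>0$.

The compact sets $\overline{H_j}$ are nonempty and decreasing, so they have a common point $x$. It lies in $U\setminus Z$, and it lies outside $G$ because $G$ is open. If $n$ belongs to some $I(\pi_j)$, then the words $\pi_j(n)$ increase to a sequence $\alpha\in\N^\N$. Cores are contained in closures, so by continuity of $\varphi_n$,
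\[x-\lambda_nt\in\bigcap_{k\ge1}\overline{E_{n,\alpha_1\dots\alpha_k}}=\{\varphi_n(\alpha)\}\subset E_n.\]
Thus $x$ is the required point.

Taking $\pi=\emptyset$, we see that every $f$-cover containing $A\cap U\setminus Z$ contains almost all of $U$. Lemma \ref{l:thick}~(3) now gives $\rco^f(A\cap U)\ge D^{-1}\hc^f(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LIP}~(2)]
Take $E_n=A_n$ and $J_j=\{j\}$. Since $A_j^*=X$, adding the index $j$ to a node, with the empty word, does not change $K_\pi^t$. So \eqref{eq:add} holds. Apply Lemma \ref{l:refine} and Proposition \ref{p:point}.
\end{proof}

For $\limsup$ sets we use the following consequence.

\begin{cor}\label{c:criterion}
Let $\nu_k^t$, $t\in Q$, be absolutely continuous probability measures, continuous in $t$ in total variation. Suppose that they satisfy (a) and (c) of Lemma \ref{l:span} with $P=X$, and (b) for each of the numbers $\theta_i=\lambda_i$, $i\ge1$. Suppose also that for each $j$ and all $k\ge k_0(j)$, the measure $\nu_k^t$ is carried by
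\[S_j^t=\bigcup\big\{E_m^*+\lambda_mt:\lambda_m\notin\{\lambda_1,\dots,\lambda_j\}\big\}.\]
Then $\limsup(E_n+\lambda_nt)\in\sca^f(\T^d)$ for almost every $t\in Q$. If $M\nu_k^t$ is uniformly bounded, then this holds for typical $t\in Q$.
\end{cor}
\begin{proof}
Take $J_j=\{n:n>j\}$. It suffices to check \eqref{eq:add} when $I(\pi)\subset\{1,\dots,j\}$. In that case the union in \eqref{eq:add} contains $S_j^t\cap K_\pi^t$. Apply Lemma \ref{l:span} with $L^t=K_\pi^t$, and then Lemma \ref{l:refine} and Proposition \ref{p:point}.
\end{proof}

\section{Proof: MTP for typical translations}

Theorem \ref{t:typical} and the positive half of Theorem \ref{t:exact}~(2) follow from one lemma. For a measure $\sigma_n$, we write $\sigma_n^t$ for its translate by $\lambda_nt$.

\begin{lem}\label{l:blocks}
Let $0\ne\lambda_n\to0$, let the balls $B_j$ satisfy \eqref{eq:full}, and let $I_j$ be disjoint finite sets of indices. For $n\in I_j$, let $\sigma_n$ be an absolutely continuous measure carried by $E_n^*$. Suppose that for some $C$, all large $j$ and all $t\in Q$, the sum $\tau_j^t=\sum_{n\in I_j}\sigma_n^t$ is a probability measure on $B_j$ with $M\tau_j^t\le C/\mu(B_j)$. Then $\limsup(E_n+\lambda_nt)\in\sca^f(\T^d)$ for typical $t\in Q$.
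\end{lem}
\begin{proof}
Apply Lemma \ref{l:spread} to $P=X$ and the balls $B_j$ with $j$ large. We obtain probability measures $\nu_k^t=\sum_jp_{k,j}\tau_j^t$, with weights independent of $t$. They converge weakly to $\mu$, and $M\nu_k^t$ is uniformly bounded. They are continuous in $t$, because translation is continuous in $L^1$.

The least index $m$ for which $\sigma_m^t$ occurs in $\nu_k^t$ tends to infinity with $k$. So for fixed $n$ and large $k$, all occurring indices satisfy $|\lambda_n-\lambda_m|\ge|\lambda_n|/2$. Since $\sigma_m^t(Y+\lambda_nt)=\sigma_m(Y+(\lambda_n-\lambda_m)t)$, the estimate \eqref{eq:average} gives
\[\E\,\nu_k^t(Y+\lambda_nt)\le(1+2/|\lambda_n|)^d\mu(Y).\]
All hypotheses of Corollary \ref{c:criterion} are now verified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:typical}]
By Lemma \ref{l:core}, $\hc^f(E_n^*)\ge\rco^f(E_n)\ge c\mu(B_n)$. Let $\sigma_n$ be the measure on $E_n^*\subset\overline{B_n}$ given by Lemma \ref{l:frostman}. For $t\in Q$, the measure $\sigma_n^t$ is carried by $(R+1)B_n$. Apply Lemma \ref{l:blocks} to these enlarged balls, with $I_j=\{j\}$.
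\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}~(2)]
\textbf{Case 1:} every $F_N$ belongs to $\sca^f(\T^d)$. Take any balls $B_j$ satisfying \eqref{eq:full}. Suppose that $I_1,\dots,I_{j-1}$ have been chosen, and let $N$ exceed their elements. By Lemmas \ref{l:core} and \ref{l:equiv}~(c),
\[\hc^f\Big(B_j\cap\bigcup_{n\ge N}E_n^*\Big)\ge\rco^f(B_j\cap F_N)\gtrsim\mu(B_j),\]
uniformly in $j$ and $N$. Take the measure which Lemma \ref{l:frostman} gives on the set on the left. By inner regularity, at least half of its mass lies on finitely many disjoint compact sets $H_n\subset B_j\cap E_n^*$, where $n\in I_j\subset[N,\infty)$. Let $\sigma_n$ be its restrictions to these sets, scaled by a common factor to have total mass one. Then $M\tau_j^0\lesssim1/\mu(B_j)$.

Choose $\rho_j>0$ so that the $2\rho_j$-neighbourhoods of these $H_n$ are disjoint and contained in $B_j$. Put $\delta_n=\min(\rho_j/j,1/n)$ for $n\in I_j$, and $\delta_n=1/n$ for unused indices. For $j\ge R$ and $t\in Q$, each $H_n$ with $n\in I_j$ moves by less than $\rho_j$, so it stays in $B_j$. A ball of radius $r\le\rho_j$ meets at most one of the translated sets. For $r>\rho_j$ we have $\tau_j^t(B(x,r))\le\tau_j^0(B(x,2r))$. Hence $M\tau_j^t\lesssim1/\mu(B_j)$, and Lemma \ref{l:blocks} applies.

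\textbf{Case 2:} some $F_N$ does not belong to $\sca^f(\T^d)$. Let $\eta>0$ be small. By Lemma \ref{l:equiv} there are a ball $B$, a null $F_\sigma$-set $Z$ and an $f$-cover $G\supset F_N\cap B\setminus Z$ with $\|G\|<\eta\mu(B)$. Choose $0<\rho_n<r(B)/2$ with $\sum_{r_i<\rho_n}f(r_i)<2^{-n}\eta\mu(B)$, and put $\delta_n=\rho_n/n$. For any $t$ and all large $n$ we have $|\lambda_nt|<\rho_n$, and so
\[(E_n+\lambda_nt)\cap\tfrac12B\subset(Z+\lambda_nt)\cup\bigcup_i2G_i\cup\bigcup_{r_i<\rho_n}(G_i+\lambda_nt).\]
Therefore
\[\rco^f\Big(\tfrac12B\cap\limsup_{n\to\infty}(E_n+\lambda_nt)\Big)\le(D+1)\eta\mu(B).\]
Since $\hc^f(\frac12B)\gtrsim\mu(B)$, condition (c) of Lemma \ref{l:equiv} fails if $\eta$ was chosen small enough.
\end{proof}

\section{Proof: Sharpness of the results}

Let $\Gamma_p=2^{-p}\Z^d$, regarded as a subset of $\R^d$ or of $\T^d$. Let $Z\subset\T^d$ be compact and null, and let $\eta>0$. For all large $p$ and every $y\in\T^d$,
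\begin{equation}\label{eq:grid}
\#\{x\in\Gamma_p:\dist(x,Z+y)\le2^{-p}\}\le\eta2^{dp}.
\end{equation}
Indeed, the open cubes of side $2^{-p}$ centred at these points are disjoint. They lie in the $2^{1-p}$-neighbourhood of $Z+y$, whose measure is independent of $y$ and tends to zero.

\begin{proof}[Proof of Theorem \ref{t:LIP}~(3) and (4)]
(3) Let $W\in\scg^f(\T^d)$. Apply Proposition \ref{p:point} to the two sets $E_1=E$ and $E_2=W$, with $\lambda_1=1$, $\lambda_2=0$ and all $J_j=\{2\}$. Condition \eqref{eq:add} holds since $W^*=X$. Start from the node which assigns the empty word to the index $1$. We find that for typical $t$, every $f$-cover $G\supset(E+t)\cap W$ contains almost all of $E^*+t$. By Lemma \ref{l:core}, $\rco^f(E)\le\|G\|$. Hence $\rco^f(E)\le\hc^f((E+t)\cap W)$.

Conversely, choose increasing compact null sets $Z_k$ whose union $Z$ satisfies $\rco^f(E)=\hc^f(E\setminus Z)$. It suffices to find $W\in\scg^f(\T^d)$ with $\hme^f(W\cap(Z+y))=0$ for all $y$. If $f/g$ is bounded, take $W=X$. Otherwise choose $p_k\to\infty$ so that \eqref{eq:grid} holds for $Z_k$, $p_k$ and $\eta=2^{-k}$. Choose $r_k$ with $f(r_k)=2^{-dp_k}$; then $r_k\le2^{-p_k}$ for large $k$. By Theorem \ref{t:He}~(2),
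\[W=\limsup_{k\to\infty}\bigcup_{x\in\Gamma_{p_k}}B(x,r_k)\in\scg^f(\T^d).\]
For large $k$, the balls of generation $k$ which meet $Z_k+y$ have total content at most $2^{-k}$. So $\hme^f(W\cap(Z_j+y))=0$ for every $j$.

(4) Suppose that $A\in\mathscr C\setminus\sca^f(\T^d)$. By Lemma \ref{l:equiv}, $P=X\setminus T_{\mathcal R}(A)$ has positive measure. Choose $t$ so that $\{nt\}_{n\ge1}$ is dense and $A'=\bigcap_n(A+nt)\in\mathscr C$. The set $T_{\mathcal R}(A')$ is disjoint from $\bigcup_n(P+nt)$, which has full measure. So the core of $A'$ is empty, and $\rco^f(A')=0$ by Lemma \ref{l:core}. By (3) there is $W\in\scg^f(\T^d)$ with $\hme^f((A'+y)\cap W)=0$ for all $y$. The closure property, applied to $W,A',X,X,\dots$ with coefficients $0,1,2,\dots$, then produces an $\hme^f$-null member of $\mathscr C$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:shape}]
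Define $\rco^s$ in $\R^d$ as on the torus. The infimum is attained, so the first hypothesis says that $\rco^s(E)>0$. For large $n$, the set $E_n=x_n+r_nE$ lies in $B(x_n,r_n^{s/d})$ and has reduced content $r_n^s\rco^s(E)$. Apply Theorem \ref{t:typical} with $\lambda_n=r_n$, and then Theorem \ref{t:LIP}~(1).

Otherwise there are increasing compact null sets $Z_k$ which cover $E$ up to an $\hme^s$-null set. We choose $p_1<p_2<\cdots$ inductively and put $r_k=2^{-dp_k/s}$. Take $p_k$ so that \eqref{eq:grid} holds with $\eta=2^{-k}$ for each of the sets $\Gamma_{p_l}+r_lZ_k$, $l<k$. The pairs $(x,r_k)$ with $x\in\Gamma_{p_k}$ form an admissible sequence.

Fix $t$ and $l$, and let $E+t\subset B(0,C)$. For large $k$ we have $Cr_k\le2^{-p_k}$. So the sets $x+r_k(E+t)$, $x\in\Gamma_{p_k}$, which meet $\Gamma_{p_l}+r_l(Z_k+t)$ have total content at most $C^s2^{-k}$. Hence $\Lambda_E(t)$ meets $\Gamma_{p_l}+r_l(E+t)$ in an $\hme^s$-null set. As $l$ varies, these sets cover $\Lambda_E(t)$.
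\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exceptional}]
We shall choose positive integers $p_1<p_2<\cdots$, radii $r_k<2^{-p_k}$ with $f(r_k)\ge2^{-dp_k}$, and increasing compact sets $\Theta_k$ with union $\Theta$. We require that for all $l<k$ the relatively open set
\[O_{l,k}=\big\{e\in[0,1]^d:\dist\big(r_l(e+t),\Gamma_{p_k}\big)<kr_k\text{ for some }t\in\Theta_k\big\}\]
has measure at most $2^{-k-1}$.

Suppose that this is done. Since $\sum_k(k-1)2^{-k-1}=1/2$, the compact set $E=[0,1]^d\setminus\bigcup_{l<k}O_{l,k}$ has measure at least $1/2$. Let $n$ enumerate the pairs $(k,x)$ with $x\in\Gamma_{p_k}\subset\T^d$, and put
\[B_n=B(x,2^{-p_k}),\qquad E_n=x+r_kE,\qquad\lambda_n=r_k.\]
By \eqref{eq:basic}, $\rco^f(E_n)\gtrsim f(r_k)\gtrsim\mu(B_n)$. So the hypotheses of Theorem \ref{t:typical} hold.

Let $t\in\Theta$, and let $k>|t|+1$ be so large that $t\in\Theta_k$. Suppose that a translated set of generation $k$ meets one of generation $l<k$. As $\Gamma_{p_l}\subset\Gamma_{p_k}$, there are then $e,e'\in E$ with $r_l(e+t)-r_k(e'+t)\in\Gamma_{p_k}$. This gives $e\in O_{l,k}$, which is impossible. So the $\limsup$ set is empty. It remains to make the choices.

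\textbf{Case 1:} $\Theta$ is given. Write it as an increasing union of compact null sets $\Theta_k$. Take $p_k=k$ and $r_1=1/4$. The set $O_{l,k}$ is the part of $[0,1]^d$ within distance $kr_k/r_l$ of the closed null set $r_l^{-1}\Gamma_k-\Theta_k$. So we can choose $r_k\le r_{k-1}/2$ inductively to meet the requirement. Put $f(r_k)=2^{-dk}$, let $\log f$ be linear in $\log r$ between these points, and let $f$ be constant beyond $r_1$. The slopes lie in $[0,d]$, so $f\preceq g$.

\textbf{Case 2:} $f(r)=r^s$. Put $q_k=\lfloor dp_k/s\rfloor$, $r_k=2^{-q_k}$ and $\eta_k=2^{-k-3}$. Take $p_k$ so large that $p_k\ge q_{k-1}+2^k$, where $q_0=0$, and $k2^{p_k-q_k}\le\eta_k$. Let
\[\Theta_k=\Theta=\big\{t\in[0,1]^d:\dist(2^{p_j-q_l}t_1,\Z)\le\eta_j\text{ for all }1\le l<j\big\}.\]
Every $e\in O_{l,k}$ satisfies $\dist(2^{p_k-q_l}e_1,\Z)<2\eta_k$. So $O_{l,k}$ has measure at most $4\eta_k=2^{-k-1}$.

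The set $\Theta$ contains every $t\in[0,1]^d$ for which the binary digits of $t_1$ vanish at the places $p_j-q_l+1,\dots,p_j-q_l+j+3$, for all $l<j$. For each $j$ these are at most $j(j+3)$ places, all beyond $2^j$. The prescribed places thus have density zero, and the mass distribution principle shows that $\Theta$ has Hausdorff dimension $d$.
\end{proof}

\section{Application: Inhomogeneous approximation with analytic targets}

This section proves Theorem \ref{t:inhom}. Let $f(r)=r^s$, $\lambda_n=b_n/a_n$ and $E_n=\{x:a_nx\in A_n\}$. Then $\cw(t)=\limsup(E_n+\lambda_nt)$.

The preimage of a ball of radius $r$ under $x\mapsto a_nx$ is a union of $a_n^d$ balls of radius $r/a_n$. The preimage of a null $F_\sigma$-set is again one. So $\rco^s(E_n)\le a_n^{d-s}\rco^s(A_n)$, and likewise for $\hc^s$. This gives both convergence statements. Under the density assumption, $\rco^s(A_n)\asymp\hc^s(A_n)$ by Lemma \ref{l:thick}~(3). It therefore remains to prove the first assertion. We verify the hypotheses of Corollary \ref{c:criterion}.

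\subsection{Construction of the measures}
Put $w_n=\min(1,a_n^{d-s}\rco^s(A_n))$, so that $\sum w_n=\infty$. We use only indices with $w_n>0$. By Lemmas \ref{l:core} and \ref{l:frostman}, $A_n^*$ carries a probability measure $h_n\,d\mu$ with $M(h_n\,d\mu)\lesssim1/\rco^s(A_n)$. Let $\sigma_n$ have density $h_n(a_nx)$. The map $x\mapsto a_nx$ is locally a similarity, so $E_n^*$ is the preimage of $A_n^*$ and carries $\sigma_n$.

If $a_nr\le1/2$, then $\sigma_n(B(x,r))\lesssim a_n^{-d}(a_nr)^s/\rco^s(A_n)$. Otherwise $\sigma_n(B(x,r))\lesssim\min(1,r^d)\le r^s$ by periodicity. Thus $w_nM\sigma_n\lesssim1$.

Choose finite sets $I_k\subset(k,\infty)$ with $\sum_{n\in I_k}w_n\ge2^k$, and put
\[\nu_k^t=\sum_{n\in I_k}p_{k,n}\sigma_n^t,\qquad p_{k,n}=\frac{w_n}{\sum_{m\in I_k}w_m}\le2^{-k}w_n.\]
These are absolutely continuous probability measures, continuous in $t$. Since the $\lambda_n$ are distinct, $\nu_k^t$ is carried by $S_j^t$ for $k\ge j$.

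\subsection{Verification of (a)--(c)}
The Fourier coefficient $\widehat{\sigma_n^t}(\xi)=\widehat{\sigma_n}(\xi)e^{-2\pi i\lambda_n\xi\cdot t}$ vanishes unless $\xi\in a_n\Z^d$, in which case $\lambda_n\xi\in\Z^d$. Hence for $m\ne n$ and $\xi\in\Z^d\setminus\{0\}$,
\begin{equation}\label{eq:orth}
\E\Big[\widehat{\sigma_n^t}(\xi)\,\overline{\widehat{\sigma_m^t}(\xi)}\Big]=0\quad\text{and}\quad\E\Big[\widehat{\sigma_m^t}(a_n\xi)\,e^{2\pi ib_n\xi\cdot t}\Big]=0.
\end{equation}

The first identity gives $\E|\widehat{\nu_k^t}(\xi)|^2\le\sum_np_{k,n}^2\le2^{-k}$. So for almost every $t$, all Fourier coefficients of $\nu_k^t$ with $\xi\ne0$ tend to zero. This is (a).

The second identity says that $a_nx-b_nt$ is uniformly distributed on $\T^d$ when $t$ is uniform on $Q$ and $x$ has conditional law $\sigma_m^t$. Hence for $k\ge n$,
\[\E\,\nu_k^t(Y+\lambda_nt)\le\mu(a_nY)\le a_n^d\mu(Y),\]
which is (b).

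Finally, the first identity says that $x-y$ is uniformly distributed under $\E[\sigma_n^t\times\sigma_m^t]$. For each $n\in I_k$,
\[M\nu_k^t(x)\le p_{k,n}M\sigma_n^t(x)+\sum_{m\in I_k\setminus\{n\}}p_{k,m}\int\dist(x,y)^{-s}\,d\sigma_m^t(y).\]
Integrate against $p_{k,n}\sigma_n^t$, sum over $n$ and take the mean in $t$. As $s<d$, we obtain
\[\E\int M\nu_k^t\,d\nu_k^t\lesssim1+\int_{\T^d}\dist(z,0)^{-s}\,d\mu(z)<\infty,\]
uniformly in $k$. This is (c), and Theorem \ref{t:inhom} follows.\qed

\begin{thebibliography}{99}

\bibitem{AD23} D. Allen and \'E. Daviaud, \emph{A survey of recent extensions and generalisations of the Mass Transference Principle}, arXiv:2306.15535.

\bibitem{BV06} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{Ca67} L. Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

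\bibitem{Da22} \'E. Daviaud, \emph{An heterogeneous ubiquity theorem, application to self-similar measures}, arXiv:2204.01302.

\bibitem{Er22} S. Eriksson-Bique, \emph{A new Hausdorff content bound for limsup sets}, arXiv:2201.13412.

\bibitem{Fal94} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. (2) \textbf{49} (1994), 267--280.

\bibitem{FJJS18} D.-J. Feng, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and V. Suomala, \emph{Dimensions of random covering sets in Riemann manifolds}, Ann. Probab. \textbf{46} (2018), 1542--1596.

\bibitem{He24} Y. He, \emph{A unified approach to mass transference principle and large intersection property}, arXiv:2402.00513.

\bibitem{He25} Y. He, \emph{A dimensional mass transference principle from balls to open sets and applications to dynamical Diophantine approximation}, arXiv:2508.03359.

\bibitem{Hei01} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

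\bibitem{Ke95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KR21} H. Koivusalo and M. Rams, \emph{Mass transference principle: from balls to arbitrary shapes}, arXiv:1812.08557.

\bibitem{MO94} P. Mattila and J. Orobitg, \emph{On some properties of Hausdorff content related to instability}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{19} (1994), 393--398.

\bibitem{Pe22} T. Persson, \emph{A mass transference principle and sets with large intersections}, arXiv:1911.10399.

\bibitem{So94} S. Solecki, \emph{Covering analytic sets by families of closed sets}, J. Symbolic Logic \textbf{59} (1994), 1022--1031.

\bibitem{Zh21} W. Zhong, \emph{Mass transference principle: from balls to arbitrary shapes: measure theory}, J. Math. Anal. Appl. \textbf{495} (2021), 124691.

\end{thebibliography}
\end{document}
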